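\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Zo}{\mathring Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\Re}{\operatorname{Re}}

\title[Compressible flows in bounded domains]{The compressible Navier--Stokes system in bounded domains: the sharp range of critical Besov spaces}
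\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the barotropic compressible Navier--Stokes system in a bounded domain of $\R^d$, with the no-slip condition. Prescribing the initial density and \emph{momentum} in $B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$, we prove local well-posedness for large data, and global well-posedness near a stable equilibrium, for all $p\in[1,\infty)$ with $p>(d-1)/3$. In dimensions two and three this is every finite $p$. The boundary only needs critical regularity. Earlier results in bounded domains required $d-1<p<2d$ and a $C^3$ boundary.

Both ends of our range are sharp. If the velocity is prescribed instead of the momentum, then norm inflation occurs for all $p\ge2d$.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the motion of a viscous barotropic gas in a bounded domain $\Omega$ of $\R^d$, $d\ge2$:
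\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0&&\text{in }(0,T)\times\Omega,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv\mathbb S(\rho,Du)+\nabla P(\rho)=0&&\text{in }(0,T)\times\Omega,\\
&u=0&&\text{on }(0,T)\times\partial\Omega,\\
&(\rho,\rho u)|_{t=0}=(\rho_0,m_0)&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\rho>0$ is the density, $u$ the velocity, $(Du)_{ij}=\partial_ju_i$, and
$$\mathbb S(\rho,H)=\mu(\rho)(H+H^T)+\lambda(\rho)(\operatorname{tr}H)\Id.$$
The functions $P,\lambda,\mu$ are smooth on $(0,\infty)$, with $\mu>0$ and $\lambda+2\mu>0$. Note that the initial condition bears on the momentum $\rho u$.

The theory of strong solutions goes back to Nash \cite{Na} and, in bounded domains, to Solonnikov \cite{So} and to Matsumura and Nishida \cite{MN}. Up to the pressure law, the system is invariant under $(\rho,u)\leadsto(\rho,ku)(k^2t,kx)$, which singles out the \emph{critical} spaces $B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$. Their use in $\R^d$ was initiated by Danchin \cite{D00}. For data $(\rho_0-1,u_0)$ in the homogeneous versions of these spaces, local well-posedness holds if $1\le p<2d$ \cite{D14,GYZ}; see \cite{Ha} for two different exponents. It fails if $p>2d$ \cite{CMZ} and if $p=2d$ \cite{IO}. Global results for all $p<2d$, under additional low frequency assumptions, were recently obtained for $d\le4$ in \cite{GSY,CG}.

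In smooth bounded domains, Danchin and Tolksdorf \cite{DT} proved local well-posedness, and global well-posedness for small data, when $d-1<p<2d$. Kuo and Shibata \cite{KS} extended the local result to domains with compact $C^3$ boundary.\footnote{The nonlinear statement of \cite{KS} is printed without the bound $p<2d$. It is deduced from a linear theorem and a product law that assume this bound when the density is not constant.} Domains close to a half-space were considered by Ogawa and Shimizu \cite{OS}.
\medbreak
We have three aims:
\begin{itemize}
\item to remove the two restrictions $p<2d$ and $p>d-1$;
\item to ask no more regularity of the boundary than of the flow map;
\item to show that the resulting range of $p$ cannot be enlarged.
\end{itemize}

The bound $p<2d$ is needed for multiplication by the density to act on $B^{d/p-1}_{p,1}$. Our starting point is that this multiplication can be avoided. In Lagrangian coordinates the momentum equation reads $\partial_t(\rho_0v)=\dv\mathbb T$, and all nonlinear terms lie in the stress $\mathbb T$, which belongs to the algebra $B^{d/p}_{p,1}$. We keep $\rho_0$ inside the linear operator and prove maximal $L^1$-regularity for the semigroup that acts on $\rho_0v$. The closest precedent we know of is Danchin's work \cite{D26} on the real line, where mass coordinates remove the density from the time derivative and give local existence for all finite $p$. The momentum is also used in \cite{GSY,CG}, for the low frequencies only.

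The bound $p>d-1$ has another origin: below it, the source terms have nonzero boundary values. We make up for this by a fractional amount of regularity in time, which the nonlinear terms preserve. In both regimes the time integrability comes from real interpolation, following Da Prato and Grisvard \cite{DG} and \cite{DT,KS}. For the Stokes system in rough domains, see Breit and Gaudin \cite{BG}.
\medbreak
To state the results, we set for $1\le p<\infty$
$$E_p=B^{d/p}_{p,1}(\Omega),\qquad Z_p=B^{d/p-1}_{p,1}(\Omega),\qquad W_p=\{u\in B^{d/p+1}_{p,1}(\Omega):u|_{\partial\Omega}=0\}.$$
Elements of $Z_p$ have a trace when $p\le d-1$, and the data must then respect the no-slip condition. Thus we let $\Zo_p=Z_p$ if $p>d-1$, and $\Zo_p=\{m\in Z_p:m|_{\partial\Omega}=0\}$ if $p<d-1$. In the borderline case $p=d-1$, the space $\Zo_p$ consists as usual of the functions whose extension by zero lies in $B^{1/p}_{p,1}(\R^d)$, with the norm of that extension.

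\begin{definition}
A bounded domain is of \emph{class $\cD_p$} if $\Omega=\{\fg>0\}$ for some function $\fg$, locally in $B^{d/p+1}_{p,1}(\R^d)$, such that $\nabla\fg\ne0$ on $\{\fg=0\}$. A \emph{solution of class $p$} on $[0,T]$ is a pair $(\rho,u)$ with
$$\rho\in C([0,T];E_p),\quad\inf\rho>0,\quad\rho u\in C([0,T];Z_p),\quad u\in L^1(0,T;W_p),$$
that has the prescribed initial values and satisfies \eqref{CNS} in the sense of distributions.
\end{definition}

By \eqref{dual} below, such a velocity lies in $L^2((0,T)\times\Omega)$, so all terms of \eqref{CNS} make sense.

\begin{theorem}\label{local}
Let $1\le p<\infty$ with $p>(d-1)/3$, and let $\Omega$ be of class $\cD_p$. For all $\rho_0\in E_p$ with $\inf\rho_0>0$ and all $m_0\in\Zo_p$, there is $T>0$ such that \eqref{CNS} has a unique solution of class $p$ on $[0,T]$. The same $T$ works in a neighborhood of the data, on which the map $(\rho_0,m_0)\mapsto(\rho,\rho u,u)$ is continuous with values in $C([0,T];E_p\times Z_p)\times L^1(0,T;W_p)$.
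\end{theorem}

\begin{theorem}\label{global}
Let $p$ and $\Omega$ be as above, and let $P'(1)>0$. There are $\alpha,c,C>0$ such that, if $\rho_0$ has average $1$ and
$$\alpha_0:=\|\rho_0-1\|_{E_p}+\|m_0\|_{\Zo_p}\le\alpha,$$
then \eqref{CNS} has a unique global solution of class $p$, and
$$\sup_{t\ge0}e^{ct}\bigl(\|\rho-1\|_{E_p}+\|\rho u\|_{Z_p}\bigr)+\int_0^\infty e^{ct}\bigl(\|\rho-1\|_{E_p}+\|u\|_{W_p}\bigr)dt\le C\alpha_0.$$
\end{theorem}

If $p<2d$, then $m_0\in\Zo_p$ is equivalent to $u_0=m_0/\rho_0\in\Zo_p$, and $u\in C([0,T];Z_p)$. So we recover the well-posedness results of \cite{DT} and extend them to smaller $p$. This includes the case $d=3$, $p=2$.

The spaces and the classes $\cD_p$ increase with $p$. Taking $p>d/\theta$, we see that for any $\theta\in(0,1)$ the theorems cover $C^{1,\theta}$ domains, $C^\theta$ densities, and momenta that are divergences of $C^\theta$ fields. The assumption on $\Omega$ is natural. Indeed, if $u(t)\in W_p$ in a $C^1$ domain and $Du(t,x_0)\ne0$ at a boundary point, then a component of $u(t)$, once extended, is a defining function of the required regularity near $x_0$.

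Our last theorem shows that the range of $p$ is optimal.

\begin{theorem}\label{sharp}
Let $\Omega$ be smooth and $\eps>0$. In \textup{(i)} and \textup{(ii)}, the data $\rho_0-1$ and $u_0$ belong to $C_c^\infty(\Omega)$, $m_0=\rho_0u_0$, and the solution exists, in some finite class, up to a time $t_0<\eps$.
\begin{enumerate}
\item[(i)] There are data such that
$$\|\rho_0-1\|_{E_{2d}}+\|u_0\|_{Z_{2d}}\le\eps\quad\text{and}\quad\|u\|_{L^\infty(0,t_0;B^{-1}_{\infty,1})}\ge1/\eps.$$
\item[(ii)] There are data such that $\rho_0=1$, $\|m_0\|_{B^{-1}_{\infty,1}}\le\eps$ and $\|(\rho u)(t_0)\|_{B^{-1}_{\infty,1}}\ge1/\eps$.
\item[(iii)] If $1\le p\le(d-1)/3$, there is an arbitrarily small $m_0\in\Zo_p\cap C^\infty(\overline\Omega)$ such that no solution of class $p$ starts from $(1,m_0)$.
\end{enumerate}
\end{theorem}

By embedding, (i) rules out well-posedness in terms of $(\rho,u)$ for $2d\le p\le\infty$. It is the bounded domain analogue of \cite{CMZ,IO}. Part (ii) shows that Theorem \ref{local} fails for $p=\infty$; compare Wang's result \cite{Wa} for incompressible fluids. As in those works, the mechanism is an interaction of high frequencies that produces low ones. Part (iii) only concerns $d\ge4$, and reflects a second compatibility condition. We do not study the propagation of regularity under such higher conditions. The data in question still generate a unique solution of class $q$ for every $q>d-1$.
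\medbreak
Section \ref{s2} introduces the function spaces. The linear theory occupies Sections \ref{s3} and \ref{s4}. Theorems \ref{global}, \ref{local} and \ref{sharp} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}. Some auxiliary proofs are postponed to the appendices.

\section{Some background on function spaces}\label{s2}

We fix $p\in[1,\infty)$, drop it from $E,Z,\Zo,W$, and put $\sigma=d/p$. We write $B^s$ for the space of restrictions to $\Omega$ of elements of $B^s_{p,1}(\R^d)$, and $\|\cdot\|_s$ for its norm. If $s>1/p$, then $B^s_D$ is the subspace with zero trace. The divergence of a matrix field is taken row by row.

We use the following standard facts on bounded Lipschitz domains \cite{RS,Tr}. The $B^s$ form a real interpolation scale with compact embeddings, $E$ embeds in $C(\overline\Omega)$, and
\begin{equation}\label{prod}
\|fg\|_s\le C\|f\|_\sigma\|g\|_s\qquad\text{if }-\min(d/p,d/p')<s\le\sigma.
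\end{equation}
If $K$ is smooth and $s\ge\sigma$, then $f\mapsto K(f)$ is Lipschitz on bounded subsets of $B^s$ whose elements take values in a fixed compact subset of the domain of $K$. By \cite[Appendix B]{DT}, given $f\in E$, $x_0\in\overline\Omega$ and $\eta>0$, there is $\psi\in C_c^\infty(\R^d)$ such that
\begin{equation}\label{freeze}
\psi=1\text{ near }x_0\quad\text{and}\quad\|\psi(f-f(x_0))\|_\sigma\le\eta.
\end{equation}
The map $\dv:B^s\to B^{s-1}$ has a bounded right inverse: extend, cut off, and apply $\nabla\Delta^{-1}$. Integrating by parts, we deduce that
\begin{equation}\label{dual}
\Bigl|\int_\Omega f\cdot v\Bigr|\le C\|f\|_{\sigma-1}\|v\|_{\sigma+1}\qquad(f\in L^2\cap Z,\ v\in W).
\end{equation}

The next three lemmas are proved in Appendix \ref{B}. We write $\cof G=(\det G)(G^{-1})^T$.

\begin{lemma}\label{change}
Let $X\in B^{\sigma+1}(\Omega)$ be a bi-Lipschitz map between bounded Lipschitz domains $\Omega$ and $\Omega'$, with $J=\det DX>0$. Then $f\mapsto f\circ X$ is an isomorphism from $B^s(\Omega')$ onto $B^s(\Omega)$ for $0<s\le\sigma+1$. The map $f\mapsto Jf\circ X$, defined through the Piola identity
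\begin{equation}\label{piola}
J\,(\dv F)\circ X=\dv\bigl((F\circ X)\cof DX\bigr),
\end{equation}
is an isomorphism from $B^{s-1}(\Omega')$ onto $B^{s-1}(\Omega)$ for $0<s\le\sigma$. For fixed domains, these maps and their inverses are bounded in terms of $\|X\|_{\sigma+1}$ and the Lipschitz constant of $X^{-1}$. As long as that constant stays bounded, they are strongly continuous in $X\in B^{\sigma+1}$.
\end{lemma}

\begin{lemma}\label{smooth}
If $\Omega$ is of class $\cD_p$, there is a $C^1$ diffeomorphism $\Phi$ of $\R^d$, with $\Phi-\mathrm{id}$ compactly supported and in $B^{\sigma+1}_{p,1}(\R^d)$, such that $\Phi(\Omega)$ is smooth.
\end{lemma}

Until the end of Section \ref{s6}, we assume that $\Omega$ is of class $\cD_p$ and that $p>(d-1)/3$, that is, $\sigma<3+1/p$. We fix two auxiliary indices $r$ and $\ell$ as follows.
\begin{itemize}
\item \emph{Case A: $p>d-1$}, that is, $\sigma<1+1/p$. Take $0<r<\sigma$ and $\max(0,\sigma-1)<\ell<1/p$.
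\item \emph{Case B: $p\le d-1$.} Take $\max(1,\sigma-2)<r<1+1/p$ and $\ell=r-1$.
\end{itemize}
In both cases $\beta:=(\sigma-r)/2$ lies in $(0,1)$.

\begin{lemma}\label{data}
In Case B, $\Zo$ embeds in $(B^{r-1},B^{r+1}_D)_{\beta,1}$.
\end{lemma}

Let $0<T\le\infty$. We extend $F\in L^1(0,T;E)$ by zero for $t<0$ and put
$$\omega_F(h)=\int_{-\infty}^T\|F(t)-F(t-h)\|_r\,dt,\qquad[F]=\int_0^\infty\frac{\omega_F(h)}{h^{1+\beta}}\,dh.$$
The space $\F_T$ of stresses is $L^1(0,T;E)$ in Case A. In Case B it is the subspace with norm $\|F\|_{L^1(0,T;E)}+[F]$. The velocities will belong to
$$\V_T=\{v\in L^1(0,T;W):Dv\in\F_T\},\qquad\|v\|_{\V_T}=\|Dv\|_{\F_T}.$$
By Poincar\'e's inequality this norm controls $\|v\|_{L^1(0,T;W)}$. The coefficients will belong to the algebra $\M_T$ of absolutely continuous $E$-valued functions with finite norm
$$\|M\|_{\M_T}=\|M(0)\|_\sigma+\int_0^T\|\partial_tM\|_\sigma\,dt.$$
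Since $\partial_tK(M)=K'(M)\partial_tM$, composition with a smooth function $K$ has the same Lipschitz property on $\M_T$ as on $E$, uniformly in $T$.

\begin{lemma}\label{F}
The following hold with constants independent of $T$.
\begin{enumerate}
\item[(i)] $\|MF\|_{\F_T}\le C\|M\|_{\M_T}\|F\|_{\F_T}$.
\item[(ii)] $\|M\|_{\F_T}\le CT^{1-\beta}\|M\|_{\M_T}$ if $T\le1$, and $\|M\|_{\F_\infty}\le C\|M\|_{W^{1,1}(\R_+;E)}$.
\item[(iii)] If $F\in\F_1$, then $\|F\|_{\F_T}\to0$ as $T\to0$.
\item[(iv)] $[F]\le C\int_0^\infty t^{-\beta}(\|F\|_r+t\|\partial_tF\|_r)\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the seminorm needs attention. For $\tau<T$,
$$\int_{\tau-h}^\tau\|F\|_r\,dt=\int_{-\infty}^\tau\bigl(\|F(t)\|_r-\|F(t-h)\|_r\bigr)dt\le\omega_F(h).$$
Extend $M$ by $M(0)$ for $t<0$ and write
$$(MF)(t)-(MF)(t-h)=M(t)\bigl(F(t)-F(t-h)\bigr)+\Bigl(\int_{t-h}^t\partial_\tau M\,d\tau\Bigr)F(t-h).$$
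By \eqref{prod} and Fubini's theorem, $\omega_{MF}\le C\|M\|_{\M_T}\omega_F$, which gives (i). Part (ii) follows from (i) with $F=1$, where $\omega_1(h)=C\min(h,T)$, and from $\omega_M(h)\le C\min(1,h)\|M\|_{W^{1,1}(\R_+;E)}$. Part (iii) follows by dominated convergence. For (iv), integrate the bound
$\omega_F(h)\le2\int_0^{2h}\|F\|_r\,dt+h\int_h^\infty\|\partial_tF\|_r\,dt$.
\end{proof}

\section{The Lam\'e operator with rough coefficients}\label{s3}

Let $A$ be a linear map on complex $d\times d$ matrices, and put $L_Av=-\dv(ADv)$. We call $A$ \emph{elliptic} if
$$\Re\bigl(A(\eta\otimes\xi):\overline{\eta\otimes\xi}\bigr)>0\qquad\text{for all nonzero }\xi\in\R^d,\ \eta\in\mathbb C^d,$$
and \emph{symmetric} if it is real and $AH:H'=H:AH'$. For a field $A\in E$, these properties are required at each point of $\overline\Omega$. The maps $\mathbb S(\rho,\cdot)$ are symmetric and elliptic. We write $A_0=\mathbb S(1,\cdot)$, $L_0=L_{A_0}$ and $\Sigma_\vartheta=\{z:|\arg z|\le\vartheta\}\cup\{0\}$.

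We rely on two classical results. In both, $\Omega$ is \emph{smooth} and $A$ is \emph{constant} and elliptic.
\begin{enumerate}
\item[(C1)] For $1\le p<\infty$ and $s>0$, the map $L_A:B^{s+1}_D\to B^{s-1}$ is an isomorphism. The Stokes operator $(v,\pi)\mapsto(-\Delta v+\nabla\pi,\dv v)$ is Fredholm from $B^{s+1}_D\times B^s$ to $B^{s-1}\times B^s$. See \cite{ADN} and, for the whole Besov scale, \cite{Jo}.
\item[(C2)] If $A$ is symmetric, the Dirichlet realization of $-L_A$ generates an analytic semigroup on $L^p$ for $1\le p<\infty$. Its domain is $W^{2,p}\cap W^{1,p}_0$ if $p>1$, and lies between $W^{2,1}_0$ and $B^2_{1,\infty}$ if $p=1$. See \cite{DHP} and, for $p=1$, \cite{Gu,Jo}.
\end{enumerate}
Let $I_p=(-1,1/p)$ if $p>1$, and $I_1=(0,1)$. The following consequence is proved in Appendix \ref{A}.

\begin{lemma}\label{const}
Let $\Omega$ be smooth, let $A$ be constant, symmetric and elliptic, and let $s\in I_p$. There is $\vartheta>\pi/2$ such that, for large $z\in\Sigma_\vartheta$, the map $z+L_A:B^{s+2}_D\to B^s$ is invertible and
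$$|z|\|v\|_s+\|v\|_{s+2}\le C\|zv+L_Av\|_s.$$
\end{lemma}

We now return to domains of class $\cD_p$ and to variable coefficients.

\begin{proposition}\label{fred}
Let $A\in E$ be elliptic and $0<s\le\sigma$. Then $L_A:B^{s+1}_D\to B^{s-1}$ is Fredholm of index zero. Moreover, the map $(v,\pi)\mapsto(L_0v+\nabla\pi,\dv v)$ from $W\times E$ to $Z\times E$ has closed range and finite dimensional kernel.
\end{proposition}

\begin{proof}
Let $\Psi=\Phi^{-1}$ be given by Lemma \ref{smooth}, and put $Q=\cof D\Psi$. By Lemma \ref{change}, composing with $\Psi$ and multiplying by $\det D\Psi$ transforms $L_A$ into $L_{A'}$, where
$$A'H=(A\circ\Psi)\bigl(H(D\Psi)^{-1}\bigr)Q.$$
The field $A'$ belongs to $E$ and is elliptic. It is symmetric if $A$ is. The second operator becomes $(v,\pi)\mapsto(L_{A_0'}v+\dv(\pi Q),Q:Dv)$. So we may work on a smooth domain.

Denote either operator by $\cT$ and its argument by $U$, with $s=\sigma$ in the second case. Let $\cT_{x_0}$ be the operator with coefficients frozen at $x_0\in\overline\Omega$. By (C1),
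$$\|U\|\le C_{x_0}\bigl(\|\cT_{x_0}U\|+\|U\|_{L^p}\bigr).$$
In the second case we have used the linear change of variables $D\Psi(x_0)$, and the fact that $L_0+\mu(1)\Delta$ is a multiple of $\nabla\dv$. By \eqref{prod} and \eqref{freeze}, $\cT-\cT_{x_0}$ has norm at most $1/(2C_{x_0})$ on functions supported close enough to $x_0$. Hence there is a finite smooth partition of unity $(\phi_k)$ such that
$$\|\phi_kU\|\le C\bigl(\|\cT U\|+\|[\cT,\phi_k]U\|+\|U\|_{L^p}\bigr).$$
Choose $s'$ with $\max(0,s-1)<s'<s$. Since $[L_A,\phi]v=-\dv(A(v\otimes\nabla\phi))-(ADv)\nabla\phi$, we have
\begin{equation}\label{comm}
\|[L_A,\phi]v\|_{s-1}\le C_\phi\|v\|_{s'+1}.
\end{equation}
The other commutators are $\pi Q\nabla\phi$ and $Q:(v\otimes\nabla\phi)$. They are bounded in $B^{s-1}$ and $B^s$ by $C\|\pi\|_{s'}$ and $C\|v\|_{s'+1}$. Summing over $k$, we bound $\|U\|$ by $C\|\cT U\|$ plus a compact seminorm. So $\cT$ has closed range and finite dimensional kernel.

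The index is constant along continuous paths of such operators \cite[Chapter IV]{Ka}. The path $(1-\theta)\Id+\theta A$ consists of elliptic fields and starts from the Dirichlet Laplacian. Hence $L_A$ has index zero.
\end{proof}

The next estimate is where we avoid multiplying distributions by the density. The errors due to $\rho$ are put in a term $f_2$ of positive regularity.

\begin{proposition}\label{res}
Let $A\in E$ be symmetric and elliptic, and let $\rho_*\in E$ satisfy $\inf\rho_*>0$. Let $s\le\sigma$ with $s-1\in I_p$ and $s-1\le\ell$, and put $\gamma_s=(\ell-s+1)/2\in[0,1)$. There are $\vartheta>\pi/2$ and $\eps,C>0$ with the following property. For all complex $\rho$ with $\|\rho-\rho_*\|_\sigma\le\eps$ and all $z\in\Sigma_\vartheta$ with $|z|\ge C$, the map $z\rho+L_A:B^{s+1}_D\to B^{s-1}$ is invertible, and $z\rho v+L_Av=f_1+f_2$ implies
\begin{equation}\label{resest}
\|v\|_{s+1}+|z|^{1-\gamma_s}\|v\|_\ell\le C\bigl(\|f_1\|_{s-1}+|z|^{-\gamma_s}\|f_2\|_\ell\bigr).
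\end{equation}
\end{proposition}

\begin{proof}
As before, we may assume that $\Omega$ is smooth; the density becomes $(\det D\Psi)\,\rho\circ\Psi$. If $A$ and $\rho>0$ are constant, apply Lemma \ref{const} with index $s-1$ to $f_1$ and with index $\ell$ to $f_2$. Since $s-1\le\ell\le s+1\le\ell+2$, interpolation gives \eqref{resest}.

Next let $\rho=\rho_*$ and $x_0\in\overline\Omega$. Take $\psi$ as in \eqref{freeze} for both $A$ and $\rho_*$, and let $\phi$ be smooth and supported where $\psi=1$. Then
\begin{align*}
\bigl(z\rho_*(x_0)+L_{A(x_0)}\bigr)(\phi v)={}&\Bigl\{\phi f_1+[L_A,\phi]v+\dv\bigl(\psi(A-A(x_0))D(\phi v)\bigr)\Bigr\}\\
&+\Bigl\{\phi f_2-z\psi(\rho_*-\rho_*(x_0))\phi v\Bigr\}.
\end{align*}
Apply the constant coefficient estimate to this splitting. As $0<\ell<\sigma$, \eqref{prod} shows that the last terms in the two braces contribute at most
$$C_{x_0}\eta\bigl(\|\phi v\|_{s+1}+|z|^{1-\gamma_s}\|\phi v\|_\ell\bigr).$$
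They are absorbed if $\eta$ is small. Summing over a finite partition of unity and using \eqref{comm}, we obtain \eqref{resest} with the extra term $C\|v\|_{s'+1}$ on the right. This term is at most $\frac12\|v\|_{s+1}+C'\|v\|_\ell$, and is absorbed for large $|z|$.

For $\rho$ close to $\rho_*$, add $z(\rho_*-\rho)v$ to $f_2$ and absorb it in the same way. Finally, multiplication by $\rho$ is compact from $B^{s+1}$ to $B^\ell\subset B^{s-1}$. So $z\rho+L_A$ has index zero, and it is one-to-one by \eqref{resest}.
\end{proof}

We say that $\kappa\in\R$ is \emph{admissible} for $(A,\rho_*)$ if $z\rho_*+L_A$ is one-to-one on $W$ whenever $\Re z\ge\kappa$. By Proposition \ref{res} with $s=r$, all large $\kappa$ are admissible.

\begin{theorem}\label{maxreg}
Let $A$ and $\rho_*$ be as in Proposition \ref{res}, and let $\kappa$ be admissible. There are $\eps,C>0$ such that, for $\|\rho-\rho_*\|_\sigma\le\eps$, $0<T\le\infty$, $m_0\in\Zo$ and $F\in\F_T$, the problem
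\begin{equation}\label{lame}
\partial_t(\rho v)+\kappa\rho v+L_Av=\dv F,\qquad(\rho v)|_{t=0}=m_0
\end{equation}
has exactly one solution $v$ in $L^1(0,T;W)$. It satisfies
\begin{equation}\label{mr}
\|v\|_{\V_T}\le C\bigl(\|m_0\|_{\Zo}+\|F\|_{\F_T}\bigr).
\end{equation}
The solution operator, as an element of $\mathcal L(\Zo\times\F_T,\V_T)$, is a Lipschitz function of $\rho\in E$, uniformly in $T$.
\end{theorem}

The initial condition makes sense because the equation gives $\rho v\in W^{1,1}(0,T;Z)$.

\begin{proof}
We allow complex $\rho$. Put $L=L_A+\kappa\rho$, $R(z)=(z\rho+L)^{-1}$, $\la z\ra=1+|z|$ and $\gamma=\gamma_r$.

\subsubsection*{First step: resolvent bounds}
If $\Re z\ge\kappa$, then $z\rho_*+L_A:W\to Z$ is one-to-one with index zero, hence invertible. From $B^{r+1}_D$ to $B^{r-1}$ it also has index zero, and its range contains the dense subspace $Z$. So it is invertible there too. Invertibility is an open condition on $(z,\rho)$. We use this for bounded $z$, and Proposition \ref{res} for large $z$. We obtain $\vartheta>\pi/2$ and $\eps>0$ such that, for $z\in\Sigma_\vartheta$,
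\begin{equation}\label{R1}
\begin{gathered}
\|R(z)f\|_{r+1}+\la z\ra^{1-\gamma}\|R(z)f\|_\ell+\la z\ra\|\rho R(z)f\|_{r-1}\le C\|f\|_{r-1},\\
\|R(0)f\|_{\sigma+1}\le C\|f\|_{\sigma-1}.
\end{gathered}
\end{equation}
The bound on $\rho R(z)f$ comes from $z\rho R(z)f=f-LR(z)f$. In Case A we may also take $s=\sigma$ in Proposition \ref{res}. Since $\gamma_\sigma=\gamma-\beta>0$, this gives
\begin{equation}\label{R2}
\|R(z)f\|_{\sigma+1}\le C\la z\ra^{\beta-\gamma}\|f\|_\ell\qquad\text{(Case A)}.
\end{equation}

We claim that in both cases
\begin{equation}\label{R3}
\|(R(z)-R(0))f\|_{\sigma+1}\le C|z|^\beta\|f\|_{r-1}.
\end{equation}
Let $v=R(z)f$. Then $(R(z)-R(0))f=-R(0)(z\rho v)$, so it suffices to bound $\|z\rho v\|_{\sigma-1}$. In Case A, interpolate between
$$\|z\rho v\|_{r-1}\le C\|f\|_{r-1}\quad\text{and}\quad\|z\rho v\|_\ell\le C|z|^\gamma\|f\|_{r-1}$$
with parameter $\beta/\gamma$. In Case B we have $\gamma=0$ and $\sigma>1$, so
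$$\|\rho v\|_{\sigma-1}\le C\|v\|_{\sigma-1}\le C\|v\|_{r-1}^{1-\beta}\|v\|_{r+1}^\beta\le C|z|^{\beta-1}\|f\|_{r-1}.$$

\subsubsection*{Second step: the semigroup}
Consider on $B^{r-1}$ the operator $\cG:\rho v\mapsto Lv$, with domain $\rho B^{r+1}_D$. This domain is dense in $B^\ell$ because $\ell<1/p$, hence also in $B^{r-1}$. We have $(z+\cG)^{-1}=\rho R(z)$. By \eqref{R1}, $-\cG$ generates an exponentially stable analytic semigroup, and
$$e^{-t\cG}=\rho S(t)\quad\text{with}\quad S(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{zt}R(z)\,dz.$$
Here $\Gamma_t$ is the boundary of $\Sigma_\vartheta\setminus\{|z|<1/t\}$. Since $\int_{\Gamma_t}e^{zt}dz=0$, we may replace $R(z)$ by $R(z)-R(0)$. So \eqref{R1} and \eqref{R3} give
\begin{equation}\label{S}
\|S(t)f\|_{r+1}+t\|S'(t)f\|_{r+1}+t^\beta\|S(t)f\|_{\sigma+1}\le Ct^{-1}\|f\|_{r-1}.
\end{equation}
Also, $\int_h^\infty S(t)\,dt=R(0)e^{-h\cG}$ for $h>0$.

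Put $f=\dv F$. If $v\in L^1(0,T;W)$ solves \eqref{lame}, then $\rho v$ is a strong solution of $m'+\cG m=f$, hence the mild one. This proves uniqueness. Conversely, if the mild solution has the form $\rho v$ with $v\in L^1(0,T;W)$, then $v$ solves \eqref{lame}. It remains to estimate it. We denote Peetre's functional by $\mathcal K$.

\subsubsection*{Third step: Case A}
By \eqref{R2},
\begin{equation}\label{S2}
\|S(t)g\|_{\sigma+1}\le Ct^{-1-\beta+\gamma}\|g\|_\ell.
\end{equation}
Together with \eqref{S}, this gives $\|S(t)g\|_{\sigma+1}\le Ct^{-1-\beta}\mathcal K(t^\gamma,g;B^{r-1},B^\ell)$. As $(B^{r-1},B^\ell)_{\beta/\gamma,1}=Z$, we get
$$\int_0^\infty\|S(t)g\|_{\sigma+1}\,dt\le C\|g\|_{\sigma-1}.$$
Fubini's theorem now yields \eqref{mr} for $v=S(t)m_0+S*f$.

\subsubsection*{Fourth step: Case B}
We first treat the initial value. By \eqref{prod}, $u_0=m_0/\rho$ belongs to $\Zo$. For $u\in B^{r+1}_D$ we have
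$$R(z)\rho u=-z^{-1}(R(z)-R(0))Lu.$$
By \eqref{R1} and \eqref{R3}, the left side of \eqref{S} with $f=\rho u$ is therefore at most $C\|u\|_{r+1}$. By \eqref{S} it is also at most $Ct^{-1}\|u\|_{r-1}$. Thus $v_L=S(t)m_0$ satisfies
$$\|v_L\|_{\sigma+1}+t^{-\beta}\bigl(\|v_L\|_{r+1}+t\|\partial_tv_L\|_{r+1}\bigr)\le Ct^{-1-\beta}\mathcal K(t,u_0;B^{r-1},B^{r+1}_D).$$
Lemmas \ref{data} and \ref{F}(iv) give $\|v_L\|_{\V_T}\le C\|m_0\|_{\Zo}$.

The Duhamel term equals $\rho w$, where
$$w(t)=R(0)f(t)+\int_0^\infty S(h)\bigl(f(t-h)-f(t)\bigr)dh.$$
By \eqref{R1} and \eqref{S}, $\|w\|_{L^1(0,T;W)}\le C\|F\|_{\F_T}$. To estimate $[Dw]$, fix $\delta>0$ and let $w_1$ and $w_2$ be the parts $h<\delta$ and $h>\delta$ of the integral. The norms of $w_1$ and $w_1(\cdot-\delta)$ in $L^1(-\infty,T;B^{r+1})$ are at most $C\int_0^\delta\omega_F(h)\,dh/h$. Moreover,
\begin{align*}
w_2(t)-w_2(t-\delta)={}&\int_\delta^{2\delta}S(h)\bigl(f(t-h)-f(t)\bigr)dh-R(0)e^{-\delta\cG}\bigl(f(t)-f(t-\delta)\bigr)\\
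&+\int_{2\delta}^\infty\bigl(S(h)-S(h-\delta)\bigr)\bigl(f(t-h)-f(t)\bigr)dh.
\end{align*}
Hence
$$\omega_{Dw}(\delta)\le C\Bigl(\omega_F(\delta)+\int_0^{2\delta}\frac{\omega_F(h)}h\,dh+\delta\int_{2\delta}^\infty\frac{\omega_F(h)}{h^2}\,dh\Bigr).$$
Since $0<\beta<1$, integrating against $\delta^{-1-\beta}d\delta$ gives $[Dw]\le C[F]$. This proves \eqref{mr}.

\subsubsection*{Last step: dependence on $\rho$}
By \eqref{R1}, $S(t)\in\mathcal L(B^{r-1},B^\ell)$ is holomorphic in $\rho$, with norm at most $Ct^{-\gamma}$. As $\gamma<1$, the solution $v=S(t)m_0+S*f$ is holomorphic in $\rho$, along complex lines, with values in $L^1_{\rm loc}([0,T);B^\ell)$. It is also bounded in $\V_T$. Hence it is holomorphic with values in $\V_T$ \cite[Theorem A.7]{ABHN}. Cauchy's estimate gives the Lipschitz bound, after reducing $\eps$.
\end{proof}

\section{The linearized system about a stable state}\label{s4}

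Let $\nu=P'(1)>0$, and let $E_0$ be the subspace of functions in $E$ with zero average. We consider
\begin{equation}\label{lin}
\partial_tb-\dv v=f,\qquad\partial_t(\rho v)+L_0v-\nu\nabla b=\dv F,\qquad(b,\rho v)|_{t=0}=(b_0,m_0).
\end{equation}
Even when $\rho$ is close to $1$, it has to stay in the operator: if $p\ge2d$, we cannot treat $(\rho-1)\partial_tv$ as a source term.

\begin{theorem}\label{linear}
There are $c,\eps,C>0$ such that the following holds if $\|\rho-1\|_\sigma\le\eps$. For $b_0\in E_0$, $m_0\in\Zo$, $e^{ct}f\in L^1(\R_+;E_0)$ and $e^{ct}F\in\F_\infty$, System \eqref{lin} has a solution that depends linearly on the data and satisfies
$$\|e^{ct}b\|_{W^{1,1}(\R_+;E_0)}+\|e^{ct}v\|_{\V_\infty}\le C\bigl(\|b_0\|_\sigma+\|m_0\|_{\Zo}+\|e^{ct}f\|_{L^1(\R_+;E)}+\|e^{ct}F\|_{\F_\infty}\bigr).$$
\end{theorem}

\begin{proof}
We have $W\subset H^1_0$, and $\int L_0v\cdot\bar v\ge2c_0\|v\|_{L^2}^2$ for some $c_0>0$. So every $\kappa\ge-c_0$ is admissible for $(A_0,1)$. By \eqref{R1} and \eqref{R3}, for $\rho$ close to $1$, the resolvent $R_\rho(z)=(z\rho+L_0)^{-1}$ exists on a sector $-c_0+\Sigma_\vartheta$ with $\vartheta>\pi/2$, and
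\begin{equation}\label{Rb}
\|R_\rho(z)\|_{\mathcal L(Z,W)}\le C\la z\ra^\beta.
\end{equation}
Eliminating the velocity leads to the operator $\Theta_\rho(z)=z-\nu\dv R_\rho(z)\nabla$ on $E_0$.

\subsubsection*{First step: $\Theta_1(z)$ is invertible for $\Re z\ge0$}
This is equivalent to the invertibility of
$$\cT_z:W\times E_0\to Z\times E_0,\qquad(v,b)\mapsto(zv+L_0v-\nu\nabla b,\ zb-\dv v).$$
If $\cT_z(v,b)=0$, then
$$z\|v\|_{L^2}^2+\int L_0v\cdot\bar v+\nu\bar z\|b\|_{L^2}^2=0.$$
Taking real parts gives $v=0$. Then $\nabla b=0$, so $b=0$.

For $z\ne0$, eliminating $b$ reduces $\cT_z$ to $z+L_0-\nu z^{-1}\nabla\dv$. This operator is elliptic since $\Re z^{-1}\ge0$, so $\cT_z$ has index zero by Proposition \ref{fred}. The same proposition shows that $\cT_0$ has closed range and finite dimensional kernel. By continuity of the index, it has index zero as well. Hence $\cT_z$ is invertible for $\Re z\ge0$.

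\subsubsection*{Second step: the solution operator for $b$}
By \eqref{Rb} and $\beta<1$, $\Theta_\rho(z)$ is invertible for large $z$ in the sector. By the first step and compactness, we may then choose $c\in(0,c_0/2)$ and reduce $\eps$ and $\vartheta>\pi/2$ so that, on $-2c+\Sigma_\vartheta$,
$$\|\Theta_\rho(z)^{-1}\|\le C\la z\ra^{-1}\quad\text{and}\quad\|z\Theta_\rho(z)^{-1}-\Id\|\le C\la z\ra^{\beta-1}.$$
Thus $\Theta_\rho^{-1}$ is the Laplace transform of a family $U(t)\in\mathcal L(E_0)$, given by a contour integral, such that
$$\|U(t)\|\le Ce^{-2ct},\qquad\|U'(t)\|\le Ct^{-\beta}e^{-2ct},\qquad U(0^+)=\Id.$$

\subsubsection*{Last step}
Let $v_1$ solve $\partial_t(\rho v_1)+L_0v_1=\dv F$ with initial momentum $m_0$. Define
$$b=U(t)b_0+U*(f+\dv v_1).$$
Let $v_2$ solve $\partial_t(\rho v_2)+L_0v_2=\dv(\nu b\Id)$ with zero initial momentum. Theorem \ref{maxreg} with $\kappa=-c$ bounds $e^{ct}v_1$ in $\V_\infty$. The second step then bounds $e^{ct}b$ in $W^{1,1}(\R_+;E_0)$, hence in $\F_\infty$ by Lemma \ref{F}(ii). Theorem \ref{maxreg} in turn bounds $e^{ct}v_2$.

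The Laplace transforms satisfy $\hat v_2=\nu R_\rho\nabla\hat b$ and $\Theta_\rho\hat b=b_0+\hat f+\dv\hat v_1$. Hence $z\hat b-b_0=\hat f+\dv(\hat v_1+\hat v_2)$, and $(b,v_1+v_2)$ solves \eqref{lin}.
\end{proof}

\section{Global well-posedness}\label{s5}

As in \cite{D14,DT}, we pass to Lagrangian coordinates. Given $v\in L^1(0,T;W)$, put
$$X(t,y)=y+\int_0^tv(\tau,y)\,d\tau,\qquad G_v=DX,\qquad J=\det G_v.$$
Then $\|G_v-G_{v'}\|_{\M_T}\le\|v-v'\|_{\V_T}$. Define the smooth functions
$$\cA(\rho_0,G)H=\mathbb S\Bigl(\frac{\rho_0}{\det G},HG^{-1}\Bigr)\cof G,\qquad\mathcal P(\rho_0,G)=\Bigl(P\Bigl(\frac{\rho_0}{\det G}\Bigr)-P(1)\Bigr)\cof G.$$
The Lagrangian form of \eqref{CNS} is
\begin{equation}\label{lag}
\partial_t(\rho_0v)=\dv\mathbb T_v,\qquad(\rho_0v)|_{t=0}=m_0,\qquad\mathbb T_v:=\cA(\rho_0,G_v)Dv-\mathcal P(\rho_0,G_v).
\end{equation}

\begin{lemma}\label{equiv}
Let $\rho_0\in E$ with $\inf\rho_0>0$, and let $m_0\in Z$. Suppose that $v\in L^1(0,T;W)$ solves \eqref{lag} and that $\int_0^T\|Dv\|_{L^\infty}dt\le1/2$. Then
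$$\rho=(\rho_0/J)\circ X^{-1},\qquad u=v\circ X^{-1}$$
is a solution of class $p$, which depends continuously on $(\rho_0,m_0,v)$. If $p>d$, every solution of class $p$ has this form on a short time interval.
\end{lemma}

\begin{proof}
Extend $v$ by zero outside $\Omega$. Then $X(t)-\mathrm{id}$ is $\frac12$-Lipschitz on $\R^d$ and vanishes outside $\Omega$. So $X(t)$ is a bi-Lipschitz map of $\Omega$ onto itself. We have $X\in C([0,T];B^{\sigma+1})$ and
$$\rho_0v=m_0+\dv\int_0^t\mathbb T_v\,d\tau\in C([0,T];Z),\qquad J(\rho u)\circ X=\rho_0v.$$
The regularity of $(\rho,\rho u,u)$ and its continuous dependence thus follow from Lemma \ref{change}. By \eqref{dual}, $u$ and $v$ are square integrable in space and time.

In both formulations, the equations have the form $\partial_tm+\dv H=0$ with $m\in L^2$ and $H\in L^1$. By mollification, they may be tested with any compactly supported $\varphi$ such that $D\varphi$ is continuous and $\partial_t\varphi\in L^2$. This class is invariant under composition with $X$ and with $X^{-1}$, and
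$$\partial_t(\varphi\circ X)=(\partial_t\varphi+u\cdot\nabla\varphi)\circ X.$$
After a change of variables, the mass equation becomes $\partial_t(J\rho\circ X)=0$. The momentum equation becomes \eqref{lag}, by \eqref{piola} and $\dv\cof DX=0$. The computation can be read in both directions.

Conversely, let $p>d$ and let $(\rho,u)$ be a solution. Extended by zero, $u$ is integrable in time with values in Lipschitz functions. So it has a bi-Lipschitz flow $X$ that preserves $\Omega$. Since $0<\sigma<1$, bi-Lipschitz maps preserve $E$, and $Du\circ X\in L^1(0,T;E)$. Solving the linear equation $\partial_tDX=(Du\circ X)DX$ in the algebra $E$, we find that $DX\in\M_T$. Hence $v=u\circ X\in L^1(0,T;W)$, and the above computation applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We use the additional unknown $b=J-\rho_0$. It has zero average, and $\rho_0/J=\rho_0/(\rho_0+b)$. By Taylor's formula, there is a smooth matrix function $\mathcal Q$ with $\mathcal Q(1,0,\Id)=0$ such that
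$$-\Bigl(P\Bigl(\frac{\rho_0}{\rho_0+b}\Bigr)-P(1)\Bigr)\cof G=\nu b\Id+\,b\,\mathcal Q(\rho_0,b,G).$$
We solve \eqref{lin} with $\rho=\rho_0$, $b_0=1-\rho_0$ and
$$f=(\cof G_v-\Id):Dv,\qquad F=(\cA(\rho_0,G_v)-A_0)Dv+b\,\mathcal Q(\rho_0,b,G_v).$$
Note that $f$ has zero average, because $\dv\cof G_v=0$ and $v$ vanishes on $\partial\Omega$.

Consider the ball of small radius $\eta\ge\alpha_0$ for the norm on the left side of the estimate in Theorem \ref{linear}. On this ball, the coefficients
$$\cof G_v-\Id,\qquad\cA(\rho_0,G_v)-A_0,\qquad\mathcal Q(\rho_0,b,G_v)$$
are $O(\eta)$ in $\M_\infty$, and they are Lipschitz functions of $(b,v)$. By Lemma \ref{F}(i) and (ii),
$$\|e^{ct}f\|_{L^1(\R_+;E)}+\|e^{ct}F\|_{\F_\infty}\le C\eta^2,$$
and $(b,v)\mapsto(f,F)$ has Lipschitz constant $C\eta$ for these norms. Let $C_0\ge1$ be the constant of Theorem \ref{linear}, and take $\eta=2C_0\alpha_0$. If $\alpha$ is small, the contraction principle gives a solution $(b,v)$ in the ball.

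This solution satisfies $\partial_tb=\cof G_v:Dv=\partial_tJ$, so $b=J-\rho_0$ and $v$ solves \eqref{lag}. By \eqref{lag}, the norm of $e^{ct}\rho_0v$ in $W^{1,1}(\R_+;Z)$ is at most $C\alpha_0$. Lemma \ref{equiv} provides a global solution of \eqref{CNS}, with $\rho\circ X-1=-b/J$. Since $G_v$ stays close to $\Id$ in $E$, Lemma \ref{change} transfers the bounds to $(\rho,u)$, uniformly in time. Uniqueness is proved in the next section.
\end{proof}

\section{Local well-posedness for large data}\label{s6}

\begin{proof}[Proof of Theorem \ref{local}]
Denote the given data by $(\rho_*,m_*)$, and put $A=\cA(\rho_*,\Id)=\mathbb S(\rho_*,\cdot)$. Let $T\le1$. For $\rho_0$ close to $\rho_*$, let $\Lambda_{\rho_0}(m_0,F)$ be the solution of
$$\partial_t(\rho_0v)+L_Av=\dv F,\qquad(\rho_0v)|_{t=0}=m_0.$$
Apply Theorem \ref{maxreg} to $e^{-\kappa t}v$ with $\kappa$ large, and use Lemma \ref{F}(i). We see that $\Lambda_{\rho_0}:\Zo\times\F_T\to\V_T$ is bounded and Lipschitz in $\rho_0$, uniformly in $T$. Equation \eqref{lag} reads
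\begin{equation}\label{fix}
v=\Lambda_{\rho_0}\bigl(m_0,N(\rho_0,v)\bigr),\qquad N(\rho_0,v):=(\cA(\rho_0,G_v)-A)Dv-\mathcal P(\rho_0,G_v).
\end{equation}
Let $v,v'$ have norm at most $\eta$ in $\V_T$, and let $\rho_0,\rho_0'$ lie within $\eta$ of $\rho_*$ in $E$. If $\eta$ is small, Lemma \ref{F}(i) and (ii) give
\begin{align*}
\|N(\rho_0,v)\|_{\F_T}&\le C(\eta^2+T^{1-\beta}),\\
\|N(\rho_0,v)-N(\rho_0',v')\|_{\F_T}&\le C(\eta+T^{1-\beta})\bigl(\|v-v'\|_{\V_T}+\|\rho_0-\rho_0'\|_\sigma\bigr).
\end{align*}
Fix $\eta$ small. By Lemma \ref{F}(iii), we may choose $T$ so that $T^{1-\beta}\le\eta^2$ and $\|\Lambda_{\rho_*}(m_*,0)\|_{\V_T}\le\eta/4$. Then $\|\Lambda_{\rho_0}(m_0,0)\|_{\V_T}\le\eta/2$ for all data near $(\rho_*,m_*)$. So the right side of \eqref{fix} is a uniform contraction of the ball of radius $\eta$, and its fixed point is a Lipschitz function of the data. Lemma \ref{equiv} gives existence and continuity.

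To prove uniqueness we may increase $p$, so we assume that $p>d$. Then $\Zo=Z$ and $\V_T=L^1(0,T;W)$. Take two solutions with the same data. By Lemma \ref{equiv} and the uniqueness part of Theorem \ref{maxreg}, their Lagrangian velocities solve \eqref{fix} on a short interval. If this interval is short enough, both lie in the ball of radius $\eta$, so they coincide. The argument can be restarted at any time where the values of $(\rho,\rho u)$ agree. By continuity in time, the solutions agree on their common interval of existence.
\end{proof}

\section{Optimality of the range}\label{s7}

In this section $\Omega$ is smooth and contains the origin. For $g\in C_c^\infty(\Omega)$, the rapid decay of $\hat g$ gives
\begin{equation}\label{osc}
\limsup_{n\to\infty}n^{-s}\|ge^{\pm inx_1}\|_{B^s_{q,1}}\le C_s\|g\|_{L^q}\qquad(s\in\R,\ 1\le q\le\infty).
\end{equation}
Let $\chi\in C_c^\infty(\Omega)$ be nonnegative and equal to $1$ near $0$. Let $\phi_k\in C_c^\infty(\Omega)$ be nonnegative mollifications of $\chi|x|^{1-d}$. This function belongs to $B^1_{1,\infty}(\R^d)$, but it is not in $L^{d/(d-1)}$ and its derivative in $x_2$ is not integrable. Hence
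\begin{equation}\label{test}
|\la f,\phi_k\ra|\le C\|f\|_{B^{-1}_{\infty,1}},\qquad\|\phi_k\|_{L^{d/(d-1)}}\to\infty,\qquad\|(\partial_2\phi_k)_+\|_{L^1}=\tfrac12\|\partial_2\phi_k\|_{L^1}\to\infty,
\end{equation}
with $C$ independent of $k$.

\subsection{Proof of Theorem \ref{sharp}(i)}
Let $\delta,M>0$. By \eqref{test}, there are $k$ and $g\in C_c^\infty(\Omega)$ with $\|g\|_{L^{2d}}\le\delta$ and $\int g^2\phi_k>M$. Put
$$\rho_0^n=1+n^{-1/2}g\cos(nx_1),\qquad u_0^n=2n^{1/2}g\cos(nx_1)e_2.$$
By \eqref{osc}, $\|\rho_0^n-1\|_{E_{2d}}+\|u_0^n\|_{Z_{2d}}\le C\delta$ for large $n$. On the other hand,
$$m_0^n=u_0^n+g^2(1+\cos(2nx_1))e_2.$$
So \eqref{osc} shows that $(\rho_0^n,m_0^n)\to(1,g^2e_2)$ in $E_q\times Z_q$ for any fixed $q>2d$. By Theorem \ref{local}, the solutions exist on a common interval $[0,T]$, and $u^n\to u$ in $L^1(0,T;W_q)$, where $(\rho,u)$ starts from $(1,g^2e_2)$.

For a short time, $(\rho,u)$ is also of class $d$. By \eqref{prod}, $u$ is then continuous with values in $Z_d$. So there is $t_0<\eps$ such that $t_0^{-1}\int_0^{t_0}\la u_2,\phi_k\ra\,dt>M$, and the same holds for $u^n$ when $n$ is large. In view of \eqref{test}, it remains to take $\delta$ small and $M$ large.\qed

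\subsection{Proof of Theorem \ref{sharp}(ii)}
We work in the class $p=2d$, so that $\sigma=1/2$, and take $\rho_0=1$. Let $\delta>0$ be small, and let $g\in C_c^\infty(\Omega)$ satisfy $0\le g\le1$. Put $\mu_1=\mu(1)$, $T=n^{-2}$ and
$$V(t,y)=\delta n\,g(y)e^{-\mu_1n^2t}\sin(ny_1)e_2,\qquad m_0=V(0).$$
By \eqref{osc}, $\|m_0\|_{B^{-1}_{\infty,1}}\le C\delta$ for large $n$. Constants denoted by $C$ do not depend on $g$, $\delta$ or $n$, provided that $n$ is large in terms of $g$.

\subsubsection*{First step: $V$ is an approximate solution}
Write $O(n^j)$ for a function on $[0,T]\times\Omega$ whose space derivatives of each order $i$ are bounded by $C_{g,i}n^{j+i}$. With $\theta=\mu_1^{-1}\delta g(1-e^{-\mu_1n^2t})\cos(ny_1)$, we have
$$G_V=\Id+\theta\,e_2\otimes e_1+O(n^{-1}),\qquad DV=\partial_t\theta\,e_2\otimes e_1+O(n).$$
Hence $\det G_V=1+O(n^{-1})$ and
$$\mathbb T_V=\mu_1\partial_t\theta\,\bigl(e_2\otimes e_1+e_1\otimes e_2-\theta\,e_2\otimes e_2\bigr)+O(n).$$
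In this expression the derivative $\partial_2$ only acts on $g$, while $\mu_1\partial_1\partial_t\theta\,e_2=\partial_tV+O(n^2)$. Therefore
$$f:=\dv\mathbb T_V-\partial_tV=O(n^2).$$
Let $N=N(1,\cdot)$ be as in \eqref{fix}, with $A=A_0$. Then $v=V+w$ solves \eqref{lag} if and only if
\begin{equation}\label{w}
\partial_tw+L_0w=\dv\bigl(N(V+w)-N(V)\bigr)+f,\qquad w(0)=0.
\end{equation}

\subsubsection*{Second step: the solution exists up to time $T$}
Introduce the norms
$$|F|_n=\|F\|_\sigma+n^\sigma\|F\|_{L^p},\qquad\|w\|_*=\int_0^T|Dw|_n\,dt.$$
Suppose that $\partial_tw+L_0w=h$ and $w(0)=0$. Theorem \ref{maxreg} bounds $\|w\|_{L^1(W)}$ and $\|\partial_tw\|_{L^1(Z)}$ by $C\|h\|_{L^1(Z)}$. Since $\|w\|_{L^1(Z)}\le T\|\partial_tw\|_{L^1(Z)}$, interpolation gives
\begin{equation}\label{int}
n^\sigma\|Dw\|_{L^1(L^p)}\le C\|h\|_{L^1(Z)}^{\sigma/2}\|w\|_{L^1(W)}^{1-\sigma/2}.
\end{equation}
In particular $\|w\|_*\le C\|h\|_{L^1(Z)}$. Let $w_f$ be the solution for $h=f$. We have $\|f\|_{L^1(Z)}\le C_g$ and, by \eqref{S2},
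$$\|w_f\|_{L^1(W)}\le CT^{\gamma-\beta}\|f\|_{L^1(B^\ell)}\le C_gn^{-(\ell-\sigma+1)}n^\ell=C_gn^{\sigma-1}.$$
So \eqref{int} shows that $\|w_f\|_*\to0$ as $n\to\infty$.

Next, let $a$ be Lipschitz, with $\|a\|_{L^\infty}+n^{-1}\|\nabla a\|_{L^\infty}\le\eta$, and let $|b|_n\le\eta$. If $K$ is smooth near $0$ and $\eta$ is small, then
\begin{equation}\label{tame}
|K(a+b)F|_n\le C(|K(0)|+\eta)|F|_n.
\end{equation}
Indeed, denote by $\varpi$ the $L^p$ modulus of continuity on $\Omega$. Then $\|F\|_\sigma\simeq\|F\|_{L^p}+\int_0^1h^{-1-\sigma}\varpi(F,h)\,dh$, and
$$\varpi(K(a+b)F,h)\le C(|K(0)|+\eta)\varpi(F,h)+C\eta\min(1,nh)\|F\|_{L^p}+C\varpi(b,h)\|F\|_{L^\infty}.$$
For linear $K$, no smallness is needed, by homogeneity.

Let $\|w\|_*,\|w'\|_*\le\delta$, and write $G=G_{V+w}$ and $G'=G_{V+w'}$. The difference $N(V+w)-N(V+w')$ equals
$$(\cA(1,G)-A_0)D(w-w')+\bigl(\cA(1,G)-\cA(1,G')\bigr)(DV+Dw')-\bigl(\mathcal P(1,G)-\mathcal P(1,G')\bigr).$$
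We have $|G-G'|_n\le\|w-w'\|_*$ and $\int_0^T(\|DV\|_{L^\infty}+n^{-1}\|D^2V\|_{L^\infty})\,dt\le C\delta$. We use the mean value formula, and \eqref{tame} with $a=G_V-\Id$ and with $a=DV$. This gives
$$\|N(V+w)-N(V+w')\|_{L^1(E)}\le C(\delta+T)\|w-w'\|_*.$$
Fix $\delta$ small, independently of $g$. For large $n$, the contraction principle gives a solution of \eqref{w} with $\|w\|_*\le2\|w_f\|_*\to0$ and $\|w\|_{L^\infty(Z)}\le C_g$. Lemma \ref{equiv} then provides a solution $(\rho,u)$ on $[0,T]$.

\subsubsection*{Last step: the momentum at time $T$}
As $n\to\infty$, we have $\rho\to1$ and $X\to\mathrm{id}$ uniformly. By \eqref{dual}, $w\to0$ in $L^2((0,T)\times\Omega)$, while $V$ is bounded there. Test the momentum equation with $\varphi=\phi_ke_2$:
$$\la(\rho u)(T),\varphi\ra=\la m_0,\varphi\ra+\int_0^T\!\!\int_\Omega\bigl(\rho u\otimes u-\mathbb S(\rho,Du)+P(\rho)\Id\bigr):D\varphi.$$
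The initial term and the pressure term tend to $0$. Since $Du$ is bounded in $L^1(0,T;L^\infty)$, we may replace $\mathbb S(\rho,Du)$ by $\mathbb S(1,Du)$. The viscous term then becomes $-\iint u\cdot L_0\varphi=O(T^{1/2})$. The convection term equals $\iint v_2\,v\cdot(\nabla\phi_k)\circ X$, in which we may replace $v$ by $V$ and $X$ by the identity. Hence
$$\lim_{n\to\infty}\la(\rho u)(T),\varphi\ra=\delta^2\,\frac{1-e^{-2\mu_1}}{4\mu_1}\int_\Omega g^2\,\partial_2\phi_k.$$
By \eqref{test}, $k$ and $g$ can be chosen to make the right side as large as we wish. We choose $\delta$ first, then $k$ and $g$, and finally $n$. The first inequality of \eqref{test} concludes the proof.\qed

\subsection{Proof of Theorem \ref{sharp}(iii)}
Here $\sigma-3\ge1/p$. Let $(\rho,u)$ be a solution of class $p$. By \eqref{prod} we have $u\in C([0,T];Z)$, hence $u\in L^2(0,T;E)$ by interpolation. So all terms of the momentum equation belong to $L^1(0,T;Z)$.

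The momentum has zero trace, and therefore so does its time derivative. The same is true of $\dv(\rho u\otimes u)=u\dv(\rho u)+\rho u\cdot\nabla u$ for almost every $t$. Thus $\dv\mathbb S(\rho,Du)-\nabla P(\rho)$ has zero trace for almost every $t$. This function is continuous in time with values in $B^{\sigma-3}\subset B^{1/p}$, where the trace is a bounded operator. So its trace vanishes at $t=0$.

If $\rho_0=1$, this means that $L_0m_0=0$ on $\partial\Omega$. The condition fails for $m_0=\delta\fg^2e_1$, where $\fg$ is a smooth defining function and $\delta>0$ is arbitrary.\qed

\appendix
\section{The resolvent for constant coefficients}\label{A}

\begin{proof}[Proof of Lemma \ref{const}]
Let $\mathrm D_p$ be the domain in (C2). For large $z$ in a sector of angle greater than $\pi/2$, the operators $z(z+L_A)^{-1}$ are uniformly bounded on $L^p$ and on $\mathrm D_p$.

Let $0<s<1/p$. Interpolating $L^p$ with either $W^{2,p}_0$ or $B^2_{p,\infty}$, with parameters $(s/2,1)$, gives $B^s$. Hence $(L^p,\mathrm D_p)_{s/2,1}=B^s$, and the operators are uniformly bounded on $B^s$.

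If $p>1$, they are also uniformly bounded on $[L^{p'},\mathrm D_{p'}]_{1/2}=W^{1,p'}_0$ \cite{Se}, hence on $W^{-1,p}$ by duality. Real interpolation then covers $-1<s\le0$. The bound on $\|v\|_{s+2}$ and the invertibility follow from (C1).
\end{proof}

\section{Auxiliary results on Besov spaces}\label{B}

\begin{proof}[Proof of Lemma \ref{change}]
For $0<s<1$, interpolate between $L^p$ and $W^{1,p}$. For $1<s\le\sigma+1$, recall that $\|f\|_s\simeq\|f\|_{L^p}+\|Df\|_{s-1}$, and write
$$D(f\circ X)=(Df\circ X)DX,\qquad D(f\circ X^{-1})=\bigl(Df\,(DX)^{-1}\bigr)\circ X^{-1}.$$
Since $DX$ and $(DX)^{-1}$ belong to $E$, \eqref{prod} carries the bounds from $s-1$ to $s$. The case $s=1$ follows by interpolation between $1/2$ and an index slightly above $1$. The remaining cases follow by induction.

Identity \eqref{piola} is the change of variables formula, tested against compactly supported Lipschitz functions. In particular its right side depends only on $\dv F$. The second assertion follows from the first and from the right inverse of $\dv$.

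Let $X_n\to X$ in $B^{\sigma+1}$. Then $f\circ X_n\to f\circ X$ for smooth $f$, hence for all $f\in B^s$ by density and the uniform bounds. With $g=f\circ X^{-1}$, we deduce that
$$f\circ X_n^{-1}-g=(f-g\circ X_n)\circ X_n^{-1}\to0.$$
The continuity of the maps defined by \eqref{piola} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
The function $\fg$ is $C^1$. Let $\fg_\eps$ be its mollifications, and fix a smooth vector field $Y$ with $Y\cdot\nabla\fg>0$ on $\partial\Omega$. There are $c,\tau_0>0$ and a bounded neighborhood $U$ of $\partial\Omega$ such that
$$\partial_\tau\bigl(\fg_\eps(x+\tau Y(x))\bigr)\ge c\qquad\text{for }x\in U,\ |\tau|\le\tau_0\text{ and small }\eps.$$
For small $\eps$, the equation $\fg_\eps(x+\tau Y(x))=\fg(x)$ thus has a unique solution $\tau_\eps(x)\in(-\tau_0,\tau_0)$. It is a smooth function of $(x,\fg(x))$, hence locally in $B^{\sigma+1}_{p,1}$. Clearly $\tau_\eps\to0$ uniformly, and differentiating the equation shows that $\nabla\tau_\eps\to0$ uniformly.

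Let $\chi\in C_c^\infty(U)$ equal $1$ near $\partial\Omega$. For small $\eps$, the map $\Phi=\mathrm{id}+\chi\tau_\eps Y$ is a diffeomorphism of $\R^d$, and $\fg_\eps\circ\Phi=\fg$ near $\partial\Omega$. So $\fg_\eps$ is a smooth defining function of $\Phi(\Omega)$ near its boundary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{data}]
By Lemmas \ref{change} and \ref{smooth}, a partition of unity and smooth charts, it suffices to treat the half-space $\{x_d>0\}$. Extend $u\in\Zo$ to an element of $B^{\sigma-1}_{p,1}(\R^d)$. If $p=d-1$, take the odd extension, which is allowed by the definition of $\Zo$. Let $(u_k)_{k\ge0}$ be its radial Littlewood--Paley blocks, and put $S_ju=\sum_{k\le j}u_k$. Fix $\chi\in\mathcal S(\R)$ with compact spectrum and $\chi(0)=1$, and set
$$w_j(x)=S_ju(x)-(S_ju)(x',0)\,\chi(2^jx_d).$$
If $p=d-1$, the last term vanishes. If $p<d-1$, then $(S_ju)(x',0)=-\sum_{k>j}u_k(x',0)$, and Bernstein's inequality gives
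$$\|u-w_j\|_{L^p}\le C\sum_{k>j}2^{(k-j)/p}\|u_k\|_{L^p}.$$
As $\sigma-1>1/p$ in the latter case, we have in both cases
$$\sum_j2^{j(\sigma-1)}\|u-w_j\|_{L^p}\le C\|u\|_{\Zo}.$$
Put $w_{-1}=0$. The functions $w_j-w_{j-1}$ sum to $u$, vanish for $x_d=0$, and have spectrum in a ball of radius $C2^j$. Since $r>1$,
$$\|w_j-w_{j-1}\|_{r\pm1}\le C2^{j(r\pm1)}\|w_j-w_{j-1}\|_{L^p}.$$
As $r-1+2\beta=\sigma-1$, the $J$-method of interpolation gives the result.
\end{proof}

\end{document}
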